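# Soundness of Guarded Refinement by Following One Counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caliper is a separation logic for showing that a higher-order probabilistic program terminates with at least the probability of a Markov chain model. The published proof of its soundness theorem translates the logic into an auxiliary, resource-free refinement relation and then assembles the couplings of individual steps into a coupling of executions. We give a simpler proof that needs neither stage. If the model terminates within $n$ steps with greater probability than the program terminates at all, then every coupling in a derivation has an outcome at which this is still so, and $n$ decreases whenever the model moves. Following that one outcome yields a contradiction. The proof covers the whole logic, including invariants, presampling tapes, and countably branching models. Beyond elementary probability, it uses only generic facts about Iris.

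## 1 Introduction

A probabilistic program with higher-order references can loop in many ways, so its termination is hard to analyze directly. Gregersen, Aguirre, Haselwarter, Tassarotti, and Birkedal [3] address this with Caliper, a logic in which a program is related to a Markov chain, called its *model*. Random choices on the two sides are matched by couplings. Loops are handled by Löb induction, and a later modality can be removed only when the model takes a step. The main theorem of [3] says that the termination probability of the model is then a lower bound on that of the program.

The proof in [3] works forwards. It constructs a coupling of executions, and so must collect information from *every* outcome of every step. This is awkward in separation logic, because the assertion about each outcome lies beneath an update modality, and running that update consumes resources. The proof therefore first passes to a relation without resources, and then composes couplings by a further induction.

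In this paper we argue backwards, so that *one* outcome per step is enough.

As an example, let the model toss a fair coin until it sees tails, and let the program be
$$\mathsf{if}\ \mathsf{flip}\ \mathsf{then}\ ()\ \mathsf{else}\ \Omega,$$
where $\Omega$ loops forever. The model stops within two steps with probability $3/4$, while the program stops with probability $1/2$, so no refinement should be derivable. Suppose that a derivation couples the flip with the first toss. Whatever coupling it uses, we follow an outcome in which the program has become $\Omega$. If the model tosses again, we follow tails. The model has then stopped, so the derivation has removed at most two later modalities. It must deal with $\Omega$ by program steps alone. This is impossible, because Caliper's weakest precondition is a least fixed point.

The general proof is the same. An averaging argument finds the outcome to follow.

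**Contributions.**

1. We prove Caliper's soundness theorem with no auxiliary refinement relation, no composition of couplings, and no erasure of resources. Each of the two fixed points that define the logic is used in one short induction (§4.2).
2. We treat masks and update modalities explicitly, and we prove the property of presampling that is needed (§5). No lemma of [3] or of its predecessor Clutch [4] is assumed.

The logic and the theorem are those of [3]. The proof given here has not been mechanized.

## 2 Background and Preliminaries

We fix notation for Markov chains and programs, and prove the only fact about couplings that we use. The metatheory is classical.

### 2.1 Probabilistic Semantics

A *sub-distribution* on a countable set $A$ is a function $\mu : A \to [0,1]$ whose mass $|\mu| = \sum_a \mu(a)$ is at most $1$. We write $\mathsf{ret}(a)$ for the point mass at $a$. For $f : A \to [0,1]$ we write $\mathbb E_\mu[f] = \sum_a \mu(a) f(a)$.

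**Definition 2.1.** A *Markov chain* is a countable set of states, some of them *final*, with a sub-distribution $\mathsf{step}(x)$ on states for each state $x$. We require $\mathsf{step}(x) = 0$ when $x$ is final. A state is *reducible*, written $\mathsf{red}(x)$, if $\mathsf{step}(x) \neq 0$.

In particular, a reducible state is not final. The probability of terminating within $n$ steps is
$$
t_n(x) \triangleq
\begin{cases}
1 & \text{if } x \text{ is final,}\\
0 & \text{if } x \text{ is not final and } n = 0,\\
\mathbb E_{\mathsf{step}(x)}[t_{n-1}] & \text{otherwise.}
\end{cases}
$$
This sequence is nondecreasing in $n$, and the *termination probability* is $t(x) \triangleq \sup_n t_n(x)$. In the notation of [3], $t_n(x)$ is the mass of $\mathsf{exec}_n(x)$. By monotone convergence, $t(x)$ is the mass of $\mathsf{exec}(x)$, and
$$
t(x) = \mathbb E_{\mathsf{step}(x)}[t] \qquad \text{if } x \text{ is not final.} \tag{1}
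$$

**The language.** Programs are written in the call-by-value language of [3], which has recursive functions, higher-order references, and a command $\mathsf{rand}\ N$ that samples uniformly from $\{0,\dots,N\}$. Configurations $\rho = (e,\sigma)$ form a Markov chain, in which $(e,\sigma)$ is final when $e$ is a value.

A state $\sigma$ consists of a heap and a finite map from labels $\iota$ to *tapes*. A tape is a bound $N$ together with a list of numbers in $\{0,\dots,N\}$. As in [4], two commands involve tapes. Each may occur in an evaluation context $K$.

- The command $\mathsf{tape}\ N$ allocates an empty tape with bound $N$. The fresh label depends only on the set of labels in use.
- The command $\mathsf{rand}\ N\ \iota$ removes and returns the first entry of tape $\iota$, if that tape has bound $N$ and is nonempty. If the tape is empty or has another bound, the command samples uniformly from $\{0,\dots,N\}$ and leaves the state unchanged. It is stuck if $\iota$ is unallocated.

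All other reductions neither inspect nor change the tapes. We need no other details of the language.

Let $\sigma +_\iota k$ be $\sigma$ with $k$ appended to tape $\iota$. For a list $l$ of labels allocated in $\sigma$, the *presampling distribution* $\mathsf{pre}(\sigma,l)$ goes through $l$ in order. To each listed tape it appends an independent uniform sample from $\{0,\dots,N\}$, where $N$ is that tape's bound.

### 2.2 Probabilistic Couplings

**Definition 2.2 ([4]).** Let $\mu$ and $\nu$ be sub-distributions on $A$ and $B$, and let $R \subseteq A \times B$. We write $\mu \lesssim_R \nu$ if there is a sub-distribution $\omega$ on $A \times B$, with support in $R$, such that
$$\textstyle\sum_b \omega(a,b) = \mu(a) \ \text{ for all } a, \qquad \sum_a \omega(a,b) \le \nu(b) \ \text{ for all } b.$$
Such an $\omega$ is a *left-partial $R$-coupling*.

A strict inequality between expectations shows up at some outcome of any coupling.

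**Lemma 2.3 (Averaging).** *Let $\mu \lesssim_R \nu$, $f : A \to [0,1]$, and $g : B \to [0,1]$. If $\mathbb E_\mu[f] > \mathbb E_\nu[g]$, then some $(a,b) \in R$ has $\nu(b) > 0$ and $f(a) > g(b)$.*

*Proof.* Let $\omega$ be the coupling. Every $(a,b)$ in its support lies in $R$ and has $\nu(b) > 0$. If all these pairs had $f(a) \le g(b)$, then
$$\textstyle \mathbb E_\mu[f] = \sum_{a,b} \omega(a,b) f(a) \le \sum_{a,b} \omega(a,b)\, g(b) \le \mathbb E_\nu[g]. \qquad\square$$

## 3 The Refinement Logic

Caliper is defined within the separation logic Iris [6]. The assertion $\mathsf{spec}(m)$ says that the model is in state $m$. The *refinement weakest precondition* $\mathsf{rwp}_{\mathcal E}\ e\ \{\Phi\}$, defined in §4.1, relates the program $e$ to the model. Here $\Phi$ is a postcondition and $\mathcal E$ is the mask of available invariants. Our goal is the main theorem of [3].

**Theorem 3.1 (Soundness).** *Let $m$ be a state of any Markov chain. If*
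$$\mathsf{spec}(m) \vdash \mathsf{rwp}_{\mathcal E}\ e\ \{\Phi\},$$
*then $t(m) \le t(e,\sigma)$ for every program state $\sigma$.*

As usual in Iris, the entailment is asserted for every choice of ghost names. Caliper's proof rules are lemmas about the definition of $\mathsf{rwp}$, so they play no part in the proof of the theorem.

### 3.1 Facts about Iris

We write $\triangleright$ for the later modality, $\mathsf{upd}$ for the basic update, and $\Rrightarrow_{\mathcal E_1,\mathcal E_2}$ for the fancy update. An undecorated $\Rrightarrow$ has both masks empty. All these modalities are monotone, and $P$ entails both $\triangleright P$ and $\mathsf{upd}\,P$. Besides the ordinary rules of the Iris base logic, we use the following standard facts [6, 7]. None of them concerns probability or programs.

**(I1) Update laws.** If $\mathcal E_2 \subseteq \mathcal E_1$, then $P \vdash {\Rrightarrow_{\mathcal E_1,\mathcal E_2}} P$. For all masks,
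$${\Rrightarrow_{\mathcal E_1,\mathcal E_2}}{\Rrightarrow_{\mathcal E_2,\mathcal E_3}} P \vdash {\Rrightarrow_{\mathcal E_1,\mathcal E_3}} P.$$

**(I2) Fixed-point induction.** Let $F$ be a monotone operator on predicates. If $F(X)(y) \vdash X(y)$ for all $y$, then $(\mathsf{lfp}\,F)(y) \vdash X(y)$ for all $y$.

**(I3) Definition of the fancy update.** Let $w_{\mathcal E}$ be world satisfaction together with the tokens for the mask $\mathcal E$. Then
$${\Rrightarrow_{\mathcal E_1,\mathcal E_2}} P \;\triangleq\; w_{\mathcal E_1} \mathbin{-\!\!*} \mathsf{upd}\,\Diamond (w_{\mathcal E_2} * P),$$
where $\Diamond Q \triangleq (\triangleright \mathsf{False}) \lor Q$. In particular, $\Diamond Q \vdash \triangleright Q$. For any $\mathcal E$, a basic update can allocate $w_{\mathcal E}$ under fresh ghost names.

**(I4) Consistency.** There is no $k$ such that $\mathsf{True} \vdash (\mathsf{upd}\,\triangleright)^k\, \mathsf{False}$.

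## 4 Semantic Model and Soundness

We first recall the definition of $\mathsf{rwp}$, in the complete form given in the appendix of [3]. We then prove Theorem 3.1 and compare the proof with the original.

### 4.1 Model

The *model interpretation* $M(m)$ and the *state interpretation* $S(\sigma)$ are the authoritative ghost resources behind $\mathsf{spec}$ and the points-to assertions. We need only that they can be allocated. Together with (I3), this gives
$$
\mathsf{True} \vdash \mathsf{upd}\ \exists \gamma.\ w_{\mathcal E} * \mathsf{spec}(m) * M(m) * S(\sigma) \tag{2}
$$
for all $\mathcal E$, $m$, and $\sigma$. Here $\gamma$ lists the ghost names on which the four assertions depend.

The weakest precondition is $\mathsf{lfp}\,F$, where
$$
\begin{aligned}
F(W)(e,\mathcal E,\Phi) \triangleq{} & \big(e \in \mathit{Val} * {\Rrightarrow_{\mathcal E,\mathcal E}} \Phi(e)\big) \lor{}\\
& \big(e \notin \mathit{Val} * \forall m,\sigma.\ M(m) * S(\sigma) \mathbin{-\!\!*} {\Rrightarrow_{\mathcal E,\emptyset}}\, \mathsf{cpl}(m,(e,\sigma),\Psi_W)\big),\\[4pt]
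\Psi_W(m',(e',\sigma')) \triangleq{} & {\Rrightarrow_{\emptyset,\mathcal E}} \big(M(m') * S(\sigma') * W(e',\mathcal E,\Phi)\big).
\end{aligned}
$$

For each postcondition $\Psi$, the *coupling precondition* $\mathsf{cpl}(m,\rho,\Psi)$ is the least predicate in $m$ and $\rho$ closed under the four rules below. Each rule is an entailment from the separating conjunction of its premises. In each rule, all premises but the last are meta-level propositions.

$$
\frac{\mathsf{red}(\rho) \qquad \mathsf{ret}(m) \lesssim_R \mathsf{step}(\rho) \qquad \forall (m',\rho') \in R.\ {\Rrightarrow}\, \Psi(m',\rho')}{\mathsf{cpl}(m,\rho,\Psi)}\ \text{(prog)}
$$

$$
\frac{\mathsf{red}(\rho) \qquad \mathsf{red}(m) \qquad \mathsf{step}(m) \lesssim_R \mathsf{step}(\rho) \qquad \forall (m',\rho') \in R.\ \triangleright {\Rrightarrow}\, \Psi(m',\rho')}{\mathsf{cpl}(m,\rho,\Psi)}\ \text{(model-prog)}
$$

$$
\frac{\mathsf{red}(m) \qquad \mathsf{step}(m) \lesssim_R \mathsf{ret}(\rho) \qquad \forall (m',\rho) \in R.\ \triangleright {\Rrightarrow}\, \mathsf{cpl}(m',\rho,\Psi)}{\mathsf{cpl}(m,\rho,\Psi)}\ \text{(model)}
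$$

$$
\frac{\mathsf{red}(m) \quad\ l \subseteq \mathrm{dom}(\sigma) \quad\ \mathsf{step}(m) \lesssim_R \mathsf{pre}(\sigma,l) \quad\ \forall (m',\sigma') \in R.\ \triangleright {\Rrightarrow}\, \mathsf{cpl}(m',(e,\sigma'),\Psi)}{\mathsf{cpl}(m,(e,\sigma),\Psi)}\ \text{(model-tape)}
$$

A later modality appears in exactly those rules that move the model.

### 4.2 Soundness

Call $(m,\rho)$ an *$n$-counterexample* if $t_n(m) > t(\rho)$. We show that an $n$-counterexample turns a refinement into a contradiction beneath $n$ later modalities. Define
$$
\mathsf{Fail}_0 \triangleq {\Rrightarrow}\,\mathsf{False}, \qquad
\mathsf{Fail}_{n+1} \triangleq {\Rrightarrow} \triangleright \mathsf{Fail}_n, \qquad
\mathsf{Ok}(m,\rho) \triangleq \bigwedge_{n \,:\, t_n(m) > t(\rho)} \mathsf{Fail}_n .
$$
The conjunction is an Iris universal quantifier over a meta-level set of natural numbers. By (I1),
$$
\triangleright \mathsf{Fail}_n \vdash \mathsf{Fail}_{n+1}, \qquad {\Rrightarrow}\,\mathsf{Ok}(m,\rho) \vdash \mathsf{Ok}(m,\rho). \tag{3}
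$$
For the second entailment, note that ${\Rrightarrow}\,\mathsf{Ok}(m,\rho) \vdash {\Rrightarrow}\,\mathsf{Fail}_n \vdash \mathsf{Fail}_n$ for each $n$ in the conjunction.

All the probabilistic reasoning about the logic is in the first lemma.

**Lemma 4.1.** *If $\Psi(m,\rho) \vdash \mathsf{Ok}(m,\rho)$ for all $m,\rho$, then $\mathsf{cpl}(m,\rho,\Psi) \vdash \mathsf{Ok}(m,\rho)$ for all $m,\rho$.*

*Proof.* By (I2), it suffices to check each of the four rules with $\mathsf{cpl}(-,-,\Psi)$ replaced by $\mathsf{Ok}$. Assume the meta-level premises of the rule, and fix $n$ with $t_n(m) > t(\rho)$. We must derive $\mathsf{Fail}_n$ from the last premise.

Let $\nu$ be the right-hand distribution of the rule's coupling. In (model-tape), where $\rho = (e,\sigma)$, we identify an outcome $\sigma'$ with the configuration $(e,\sigma')$. In all four rules,
$$\mathbb E_\nu[t] = t(\rho).$$
This is (1) when $\nu = \mathsf{step}(\rho)$, and it is trivial when $\nu = \mathsf{ret}(\rho)$. For $\nu = \mathsf{pre}(\sigma,l)$ it is Lemma 5.1, which is proved from the operational semantics alone.

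**Case (prog).** We have $\mathbb E_{\mathsf{ret}(m)}[t_n] = t_n(m) > \mathbb E_\nu[t]$. By Lemma 2.3, $R$ contains an $n$-counterexample $(m',\rho')$. Instantiate the last premise at this pair. The hypothesis on $\Psi$ and (3) give
$${\Rrightarrow}\,\Psi(m',\rho') \;\vdash\; \mathsf{Ok}(m',\rho') \;\vdash\; \mathsf{Fail}_n .$$

**Cases (model-prog), (model), and (model-tape).** The state $m$ is reducible, so $t_0(m) = 0$, which forces $n \ge 1$. Hence $\mathbb E_{\mathsf{step}(m)}[t_{n-1}] = t_n(m) > \mathbb E_\nu[t]$. By Lemma 2.3, $R$ contains an $(n-1)$-counterexample $(m',\rho')$ with $\nu(\rho') > 0$. In (model), this forces $\rho' = \rho$.

Instantiate the last premise at this pair, and in (model-prog) weaken $\Psi$ to $\mathsf{Ok}$. Then (3) gives
$$\triangleright {\Rrightarrow}\,\mathsf{Ok}(m',\rho') \;\vdash\; \triangleright \mathsf{Ok}(m',\rho') \;\vdash\; \triangleright \mathsf{Fail}_{n-1} \;\vdash\; \mathsf{Fail}_n . \qquad\square$$

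The second lemma passes from $\mathsf{cpl}$ to $\mathsf{rwp}$.

**Lemma 4.2.** $\ \mathsf{rwp}_{\mathcal E}\ e\ \{\Phi\} * M(m) * S(\sigma) \vdash {\Rrightarrow_{\mathcal E,\emptyset}}\, \mathsf{Ok}(m,(e,\sigma))$.

*Proof.* Put
$$W(e,\mathcal E,\Phi) \triangleq \forall m,\sigma.\ M(m) * S(\sigma) \mathbin{-\!\!*} {\Rrightarrow_{\mathcal E,\emptyset}}\, \mathsf{Ok}(m,(e,\sigma)).$$
By (I2), it suffices to show $F(W)(e,\mathcal E,\Phi) \vdash W(e,\mathcal E,\Phi)$.

**Case $e \in \mathit{Val}$.** Since $t(e,\sigma) = 1$, the conjunction defining $\mathsf{Ok}(m,(e,\sigma))$ is empty. Thus $W(e,\mathcal E,\Phi)$ holds by (I1).

**Case $e \notin \mathit{Val}$.** Let $\rho' = (e',\sigma')$. Applying $W(e',\mathcal E,\Phi)$ to the resources beside it in $\Psi_W$, and then using (I1) and (3), we get
$$\Psi_W(m',\rho') \;\vdash\; {\Rrightarrow_{\emptyset,\mathcal E}}{\Rrightarrow_{\mathcal E,\emptyset}}\, \mathsf{Ok}(m',\rho') \;\vdash\; {\Rrightarrow}\,\mathsf{Ok}(m',\rho') \;\vdash\; \mathsf{Ok}(m',\rho').$$
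By Lemma 4.1, we may therefore weaken $\mathsf{cpl}(m,(e,\sigma),\Psi_W)$ to $\mathsf{Ok}(m,(e,\sigma))$ in the second disjunct of $F(W)$. The result is $W(e,\mathcal E,\Phi)$. $\square$

It remains to apply the consistency of Iris.

*Proof of Theorem 3.1.* Suppose that $t(m) > t(e,\sigma)$. Since $t(m) = \sup_n t_n(m)$, the pair $(m,(e,\sigma))$ is an $n$-counterexample for some $n$. By the hypothesis and Lemma 4.2, for every choice of ghost names,
$$\mathsf{spec}(m) * M(m) * S(\sigma) \vdash {\Rrightarrow_{\mathcal E,\emptyset}}\, \mathsf{Fail}_n .$$
The right-hand side is $\mathsf{False}$ beneath $n+2$ fancy updates and $n$ laters. Each of these modalities can be exchanged for one $\mathsf{upd}\,\triangleright$, because (I3) and the rules for $\triangleright$ give
$$
w_{\mathcal E_1} * {\Rrightarrow_{\mathcal E_1,\mathcal E_2}} P \vdash \mathsf{upd} \triangleright (w_{\mathcal E_2} * P),
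\qquad
w_{\emptyset} * \triangleright P \vdash \mathsf{upd} \triangleright (w_{\emptyset} * P).
$$
Consequently,
$$w_{\mathcal E} * \mathsf{spec}(m) * M(m) * S(\sigma) \vdash (\mathsf{upd}\,\triangleright)^{2n+2}\,\mathsf{False}.$$
The conclusion mentions no ghost names, so (2) yields $\mathsf{True} \vdash (\mathsf{upd}\,\triangleright)^{2n+3}\,\mathsf{False}$. This contradicts (I4). $\square$

### 4.3 Comparison to the Original Proof

The proof in [3] introduces a third inductive relation, *plain guarded refinement*, with a rule for values and one for each rule of $\mathsf{cpl}$. Inductions over $\mathsf{rwp}$ and $\mathsf{cpl}$ translate the logic into this relation and erase the resources. The published argument omits the treatment of update modalities in this step. A third induction then composes couplings along the monadic bind, and the theorem follows by comparing masses.

Our proof has only the first two inductions, and they prove the inequality directly. The extra relation, the third induction, and the composition lemma are all replaced by Lemma 2.3.

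The saving is greater than what comes from merging the two stages, or from carrying an inequality in place of a coupling. Done in the usual forward way, either variant reaches a premise $\forall s \in R.\ {\Rrightarrow} \cdots$ and needs its consequences for all $s$ together. It must then move the quantifier through the update, which is invalid for general assertions and relies on Iris's special laws for plain propositions. We instantiate that premise once. Lemmas 4.1 and 4.2 accordingly use nothing about the fancy update except monotonicity and (I1).

The coupling of executions constructed in [3] can be recovered from the theorem, since its support is unconstrained. If $|\mu| \le |\nu|$ and $\nu \ne 0$, then $\omega(a,b) = \mu(a)\nu(b)/|\nu|$ is a left-partial coupling of $\mu$ and $\nu$. If $\mu = \nu = 0$, then $\omega = 0$ is one.

## 5 Asynchronous Couplings

The rule (model-tape) couples a model step with samples that the program will read later. We now prove the fact about it that Lemma 4.1 uses: sampling early does not change the termination probability.

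**Lemma 5.1 (Erasure).** *If all labels in $l$ are allocated in $\sigma$, then $\mathbb E_{\sigma' \sim \mathsf{pre}(\sigma,l)}[t(e,\sigma')] = t(e,\sigma)$.*

*Proof.* Appending to a tape preserves all labels and bounds. By induction on $l$, it is therefore enough to treat one label $\iota$, with bound $N$ say.

Consider the configurations in which $\iota$ is allocated with bound $N$. They are closed under program steps. For such a configuration $\rho = (e,\sigma)$, write $\rho + k$ for $(e,\sigma +_\iota k)$. Write $\mathrm{avg}_k$ for the average over $k \in \{0,\dots,N\}$. We show by induction on $n$ that
$$\mathrm{avg}_k\ t_n(\rho + k) = t_n(\rho) \tag{4}$$
for all such $\rho$. Letting $n \to \infty$ in this finite average proves the lemma.

If $e$ is a value, both sides of (4) are $1$. If $e$ is not a value and $n = 0$, both are $0$. Otherwise there are two cases.

**Case $e = K[\mathsf{rand}\ N\ \iota]$ with tape $\iota$ empty.** The configuration $\rho + k$ steps to $(K[k],\sigma)$ with probability $1$. The configuration $\rho$ steps to each $(K[k],\sigma)$ with probability $1/(N+1)$. Both sides of (4) are thus $\mathrm{avg}_k\ t_{n-1}(K[k],\sigma)$.

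**Remaining case.** Here $\mathsf{step}(\rho + k)$ is the image of $\mathsf{step}(\rho)$ under $\rho' \mapsto \rho' + k$. Indeed, if the step reads from $\iota$, then that tape is nonempty, and removing its first entry commutes with appending $k$. Any other step neither depends on nor changes the entries of $\iota$. This includes allocating a tape and sampling with a mismatched bound. If $\rho$ is stuck, so is $\rho + k$. The induction hypothesis now gives
$$
\mathrm{avg}_k\ t_n(\rho + k)
= \mathbb E_{\rho' \sim \mathsf{step}(\rho)}\big[\mathrm{avg}_k\ t_{n-1}(\rho' + k)\big]
= \mathbb E_{\mathsf{step}(\rho)}[t_{n-1}]
= t_n(\rho). \qquad\square
$$

## 6 Related Work

**Soundness of Caliper.** The closest work is [3], which contains the only earlier proof of Theorem 3.1 that we know of. We take from it the observation that finite executions of the model suffice, with one later modality for each model step. That observation is why neither proof needs finite branching or transfinite step indices. What we add is the choice of a single counterexample at each coupling.

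**Probabilistic logics in Iris.** Clutch [4] introduced left-partial couplings, presampling tapes, and erasure. Lemma 5.1 is the special case of its erasure theorem for termination probabilities. We include a proof for completeness and claim no novelty for it. Approxis [5] works with approximate couplings and isolates a semantic notion of erasability. The equation $\mathbb E_\nu[t] = t(\rho)$ plays a similar role in Lemma 4.1. The total variant of Eris [1] also obtains lower bounds on termination from a least fixed point, using error credits in place of a model. The adequacy proof of Foxtrot [8] gathers witnesses from all outcomes of a step, using a choice principle inside Iris.

**Following one execution.** Adequacy proofs for non-probabilistic logics commonly fix an execution and unfold the weakest precondition along it. This is done for safety in Iris [6, 7], which is also the source of the iterated updates and laters in $\mathsf{Fail}_n$. It is done for termination-preserving refinement in Transfinite Iris [10]. In our setting no single execution witnesses a violation in advance, so the path is chosen in response to the couplings that the derivation supplies.

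**Averaging.** Lemma 2.3 is the contrapositive of the familiar inequality between expectations under a coupling [9]. Using an average to exhibit one suitable outcome is the first-moment argument of the probabilistic method [2].

## 7 Conclusion

We have proved the soundness theorem of Caliper by showing that a counterexample survives every step of a derivation, at an index that decreases whenever the model moves. Because only one outcome is followed, resources are passed along as in a non-probabilistic adequacy proof, and couplings never have to be composed. It would be natural to mechanize this argument and to try it on logics with approximate couplings or error credits.
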